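# Which finite index subgroups of SL_n(ℤ) are uniformly Kazhdan?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadad showed that every finite index subgroup of $SL_n(\mathbb Z)$, $n\ge3$, contains an infinite family of finite index subgroups with uniform Kazhdan constants. We determine all such families: the only obstructions are the number of generators and abelian quotients of subgroups of bounded index. The main step shows that, after adding ten generators, the optimal Kazhdan constant of a finite index subgroup is governed by one of its finite quotients, with absolute constants. We also remove the dependence on $n$ from Hadad's theorem.

## 1. Introduction

Throughout, $n\ge3$. We write $e_{ij}(a)=1+aE_{ij}$, let $\Gamma_n(m)$ be the principal congruence subgroup of level $m$, and put $EL_n(m)=\langle e_{ij}(m):i\ne j\rangle$.

For a unitary representation $\mathcal H$ of a group $G$ and a subset $S\subset G$, put $\delta_S(v)=\sup_{s\in S}\|sv-v\|$. Representations of profinite groups are assumed continuous. The Kazhdan constant $\kappa(G,S)$ is the largest $\kappa\in[0,2]$ such that
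$$\kappa\cdot\operatorname{dist}(v,\mathcal H^G)\le\delta_S(v)\qquad\text{for all }\mathcal H\text{ and }v.$$
Put $\kappa_k(G)=\sup_{|S|\le k}\kappa(G,S)$. A family of groups is *uniformly Kazhdan* if, for some $k$, the numbers $\kappa_k(G)$ are bounded away from zero.

### Previous results

Hadad [H1, Theorem 1.3] proved that every finite index subgroup $\Gamma\le SL_n(\mathbb Z)$ contains infinitely many finite index subgroups with $\kappa_k\ge\varepsilon$, where $k=k(n)$ and $\varepsilon=\varepsilon(\Gamma)$. His $k$ grows like $n^2$, his $\varepsilon$ depends on both $n$ and the level, and his subgroups intersect in a congruence subgroup of $SL_{n-1}(\mathbb Z)$. I know of no later improvement of this theorem.

In the other direction, Lubotzky and Weiss [LW] showed that $\kappa_k(A)\le2\pi/(|A|^{1/k}-1)$ for finite abelian $A$. Hadad deduced [H1, §3] that, for $p$ prime,
$$\kappa_k(\Lambda)\le\frac{2\pi}{p^{1/k}-1}\quad\text{for every finite index }\Lambda\le\Gamma_n(p).\tag{1.1}$$

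There are three related lines of work.

- The full groups $SL_n(\mathbb Z)$ are uniformly Kazhdan [H2]; see also [K, EJ].
- For sufficiently large $n$, Ozawa [O] proved a substitute for property (T) for $EL_n$ over rings without unit. It implies that the groups $SL_n(\mathbb Z/q)$ are expanders with respect to $\{e_{ij}(m)\}$, uniformly in coprime $m,q$. He conjectured that his inequality holds for all $n\ge3$.
- The recent papers [LY, GLY] show that the *infimum* of Kazhdan constants over generating sets is zero. Here we study the supremum.

### New results

The first theorem strengthens Hadad's theorem directly.

**Theorem A.** *There are absolute constants $k_0$ and $c>0$ with the following property. If $\Gamma_n(m)\le\Gamma\le SL_n(\mathbb Z)$, then $\Gamma$ contains a descending chain of finite index subgroups $\Delta_1\ge\Delta_2\ge\cdots$ with trivial intersection such that*
$$\kappa_{k_0t}(\Delta_i)\ge\frac{c}{t\,m^{1/t}}\qquad\text{for all integers }i,t\ge1.$$

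Thus $k_0$ generators give the constant $c/m$ in every dimension. By (1.1), for $\Gamma=\Gamma_n(p)$ and fixed $k\ge k_0$, the best constant is $p^{-\Theta(1/k)}$ as $p\to\infty$.

The main result replaces the existence of one family by a classification of all of them.

**Theorem B.** *Fix $n\ge3$. A family $\mathcal F$ of finite index subgroups of $SL_n(\mathbb Z)$ is uniformly Kazhdan if and only if both of the following hold.*

1. *The groups in $\mathcal F$ have generating sets of bounded size.*
2. *For each $j$, the orders $|\Delta/[\Delta,\Delta]|$ are bounded as $\Delta$ ranges over subgroups of index at most $j$ in members of $\mathcal F$.*

Its proof uses the following local–global principle.

**Theorem C.** *There is an absolute constant $C_0$ such that every finite index subgroup $\Gamma\le SL_n(\mathbb Z)$ has a congruence quotient $F=\Gamma/\Gamma_n(N)$ with*
$$\frac1{\kappa_{k+10}(\Gamma)}\le C_0+\frac1{\kappa_k(F)}\qquad\text{for all }k.$$

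Conversely, $\kappa_k(\Gamma)\le\kappa_k(F)$ holds trivially. Theorem C comes from a spectral gap that is independent of both the level and the dimension.

**Theorem D.** *There is an absolute constant $C_0$ with the following property. For all $n\ge3$ and $m\ge1$ there are a set $T\subset\Gamma_n(m)$ with $|T|\le10$ and an integer $N$ such that $\Gamma_n(N)\le\langle T\rangle$ and*
$$\delta_{\Gamma_n(N)}(v)\le C_0\,\delta_T(v)$$
*in every unitary representation of $\langle T\rangle$. For $n=3$ one may take $T=\{e_{12}(m),e_{23}(m),e_{31}(m)\}$.*

As a by-product, Corollary 3.5 extends Ozawa's expanders to $n=3$ for prime moduli. The constant $c$ in Theorem A and the bounds in Theorem B are not made effective.

**Sources of ideas.** The idea that almost invariance improves on passing from level $m$ to level $m^2$ is Ozawa's [O]. We implement it differently, through a version for arithmetic progressions of the orthogonality method of [DJ, EJ]. The use of matrix rings to obtain uniformity in $n$ follows [K, H2]. The use of bounded products of copies of $SL_2$ follows [KLN].

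## 2. Preliminaries

The closed convex hull of an orbit contains an invariant vector, so
$$\operatorname{dist}(v,\mathcal H^G)\le\delta_G(v)\le2\operatorname{dist}(v,\mathcal H^G).$$
The constant $\kappa_k$ does not decrease on passing to a quotient. If $G$ is discrete and $\kappa(G,S)>0$, then $S$ generates $G$, as one sees from $\ell^2(G/\langle S\rangle)$. We use two further standard principles.

**(P1)** Suppose every element of $G$ is a product of at most $l$ elements of $S_0^{\pm1}\cup H_1\cup\dots\cup H_r$, where the $H_i$ are subgroups with $\kappa(H_i,S_i)\ge\varepsilon$. Then $\kappa(G,S_0\cup\dots\cup S_r)\ge\varepsilon/(2l)$. This follows from the triangle inequality.

**(P2)** [LW] Let $\Lambda\le G$ have finite index and left transversal $\mathcal T$. Put $S'=\Lambda\cap\mathcal T^{-1}S\mathcal T$. Then $\kappa(\Lambda,S')\ge\kappa(G,S)$. To see this, induce a representation without invariant vectors and consider $|\mathcal T|^{-1/2}\sum_{t\in\mathcal T}t\otimes v$.

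We quote the following results.

**(F1)** [BLS, Me, T] Every finite index subgroup of $SL_n(\mathbb Z)$ contains some $\Gamma_n(m)$. Moreover, $\Gamma_n(m^2)\le EL_n(m)$.

**(F2)** (Morris; see [H1, Theorem 1.6(1)].) There is an absolute $\upsilon$ such that, for every $m$, each element of $EL_3(m)$ is a product of at most $\upsilon$ matrices $e_{ij}(ms)$ with $s\in\mathbb Z$.

**(F3)** [EJ, Theorem 1.1 and §5.4] If $R$ is a finitely generated unital ring, then $EL_3(R)$ has property (T). Also, suppose $G$ is generated by six abelian subgroups $X_{ij}$, $1\le i\ne j\le3$, such that for distinct $i,j,k$ the group $X_{ij}$ commutes with $X_{ik}$ and $X_{kj}$, and $[X_{ij},X_{jk}]=X_{ik}$. Then $\kappa(G,\bigcup X_{ij})$ is at least a positive absolute constant.

**(F4)** (Selberg [Se].) $\kappa(SL_2(\widehat{\mathbb Z}),\{e_{12}(1),e_{21}(1)\})>0$.

## 3. A gap independent of the level in $SL_3$

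We parametrize the spectrum of a unitary operator by $\theta\in\mathbb R/\mathbb Z$ and write $|\theta|$ for the distance to $0$. Put $D_K(x)=K^{-1}(1+x+\dots+x^{K-1})$. Then
$$|D_K(e^{2\pi i\theta})|\le\min\Big(1,\frac1{2K|\theta|}\Big).\tag{3.1}$$
Applying $1-D_K(g)$ to a vector $u$ therefore gives
$$\|1_{\{|\theta|\ge1/K\}}(g)\,u\|\le2\max_{0\le s<K}\|g^su-u\|.\tag{3.2}$$

Given positive integers $L$ and $B$, write
$$A_x=D_L(x),\qquad d_B(x,u)=\max\{\|x^au-u\|:a\in B\mathbb Z,\ |a|\le L/B\}.$$
Note that $d_C\le d_B$ when $B\mid C$.

The first lemma says that averaging over one generator of a Heisenberg group nearly preserves almost invariance under the other.

**Lemma 3.1.** *For every $\eta>0$ and $B\ge1$ there is a multiple $C=C(\eta,B)$ of $B$ with the following property. Let $L\ge C$, and let $x,y$ be unitaries that commute with $z=xyx^{-1}y^{-1}$. Then for every vector $u$,*
$$d_C(x,A_yu)\le3d_B(x,u)+\eta\varepsilon,\qquad\text{where }\varepsilon=\max(d_1(x,u),d_1(y,u)).$$

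*Proof.* Choose an integer $R\ge2$ with $128/\sqrt R\le\eta/2$. Put $Q=B\cdot R!$ and $H=2QB^2R^3$. Let $C$ be a multiple of $H$ with $16\pi H/C\le\eta/2$.

We have $x^ay^b=z^{ab}y^bx^a$. Every integer $s$ with $|s|\le L^2$ equals $Ls_1+s_2$ with $|s_1|,|s_2|\le L$. Then $z^s=[x^L,y^{s_1}][x,y^{s_2}]$, so
$$\|z^su-u\|\le8\varepsilon\qquad(|s|\le L^2).\tag{3.3}$$

Write $u=u'+u''$ according to the spectral sets $|Q\theta|\le H/L^2$ and $|Q\theta|>H/L^2$ of $z$. Spectral projections of $z$ commute with $x$ and $y$. Applying (3.2) with $g=z^Q$ and $K=\lceil L^2/Q\rceil$ gives $\|u''\|\le16\varepsilon$. Fix $a\in C\mathbb Z$ with $|a|\le L/C$.

*The component $u'$.* Put $s_0=\lfloor L^2/(2H)\rfloor\ge L^2/(4H)$. If $\beta=|Q\theta|\le H/L^2$ and $0\le b<L$, then
$$|e^{2\pi iab\theta}-1|\le\frac{2\pi L^2\beta}{C},\qquad|e^{2\pi iQs_0\theta}-1|\ge4s_0\beta\ge\frac{L^2\beta}{H}.$$
By (3.3), $\|(z^{ab}-1)u'\|\le16\pi H\varepsilon/C$. Since $(x^a-1)y^b=y^b(z^{ab}x^a-1)$, averaging over $b$ gives
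$$\|(x^a-1)A_yu'\|\le d_B(x,u)+\eta\varepsilon/2.\tag{3.4}$$

*The component $u''$.* Put $\lambda=H/(2R^2L)\le1/8$. For $\beta=|Q\theta|>H/L^2$, put $h=\lceil\lambda/\beta\rceil$. Considering the cases $\beta\ge\lambda$ and $\beta<\lambda$ separately, we find
$$1\le h\le L/R^2,\qquad|hQ\theta|\ge\lambda.$$
For $0<|j|<R$ we have $Bj\mid Q$, and hence $|Bjh\theta|\ge\lambda/Q$.

Restrict to one of the finitely many spectral subspaces of $z$ on which $h$ is constant. Let $K=\lceil L/B^2\rceil$ and $W=D_K(x^B)$. Then
$$W^*y^{jh}W=y^{jh}D_K(z^{Bjh}x^B)^*D_K(x^B).$$
For every $t\in\mathbb R/\mathbb Z$, one of $|t|$ and $|t+Bjh\theta|$ is at least $\lambda/(2Q)$. By (3.1) and the joint spectral theorem for $x$ and $z$,
$$\|W^*y^{jh}W\|\le\frac Q{K\lambda}\le\frac1R\qquad(0<|j|<R).$$
Thus $V=D_R(y^h)$ satisfies $\|VW\|^2\le2/R$. Also $\|A_y-A_yV\|\le2Rh/L\le2/R$. Hence $\|A_yW\|\le4/\sqrt R$ on each of these subspaces, and therefore on their orthogonal sum.

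Since $\|u''-Wu''\|\le d_B(x,u)$, we obtain
$$\|(x^a-1)A_yu''\|\le2\|A_yu''\|\le2d_B(x,u)+128\varepsilon/\sqrt R.$$
Adding (3.4) proves the lemma. ∎

**Lemma 3.2.** *There is an absolute integer $C\ge2$ with the following property. Let $L\ge C$, and let $x_1,x_2,x_3$ be unitaries, any two of which commute with their commutator. If $d_1(x_i,v)\le\varepsilon$ for all $i$, then there is a vector $v'$ with*
$$\|v'-v\|\le3\varepsilon,\qquad d_C(x_i,v')\le\varepsilon/16\quad(i=1,2,3).$$

*Proof.* Put $u_0=v$, $u_j=A_{x_j}u_{j-1}$ and $v'=u_3$. Then $\|u_j-v\|\le j\varepsilon$, so $d_1(x_i,u_j)\le7\varepsilon$ for all $i,j$.

Let $B_0=1500$, $\eta=1/B_0$, $B_1=C(\eta,B_0)$ and $C=C(\eta,B_1)$. The identity
$$(x^a-1)A_x=L^{-1}(1+\dots+x^{a-1})(x^L-1)\qquad(a>0)$$
gives $d_{B_0}(x_j,u_j)\le7\eta\varepsilon$. By Lemma 3.1, both $d_{B_1}(x_1,u_2)$ and $d_{B_1}(x_2,u_3)$ are at most $28\eta\varepsilon$. A second application gives $d_C(x_1,u_3)\le91\eta\varepsilon\le\varepsilon/16$. ∎

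The next lemma is the Burger–Shalom argument [Bu, Sh]. Its constant is independent of $N$ because the hypothesis covers a progression of length comparable to $N$.

**Lemma 3.3.** *Let $N\ge3$. Suppose $\|e_{ij}(Ns)v-v\|\le\delta$ for all $i\ne j$ and $|s|\le4N$. Then $\delta_{EL_3(N)}(v)\le62\upsilon\delta$.*

*Proof.* Let $E$ be the joint spectral measure of $e_{13}(N)$ and $e_{23}(N)$ on the torus $(-\frac12,\frac12]^2$. Let $O$ be the complement of the box $|\theta_1|,|\theta_2|\le1/(4N)$. By (3.2), $\|E(O)v\|\le4\delta$.

Split the box minus the origin into $\Omega_1=\{|\theta_1|\ge|\theta_2|\}$ and $\Omega_2=\{|\theta_1|<|\theta_2|\}$. Put $a_i=\|E(\Omega_i)v\|$.

Conjugation by $e_{12}(\pm N)$ acts on the torus by the two maps $(\theta_1,\theta_2)\mapsto(\theta_1,\theta_2\pm N\theta_1)$. On the box no reduction modulo $1$ occurs. The two images of $\Omega_1$ lie in $\Omega_2\cup O$, and they are disjoint because the product of the coordinates has opposite signs on them. Hence
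$$\sqrt2(a_1-\delta)\le a_2+4\delta.$$
Using $e_{21}(\pm N)$ gives the same inequality with $a_1$ and $a_2$ exchanged. So $a_1+a_2\le27\delta$, and $\|v-E(\{0\})v\|\le31\delta$.

Thus $e_{13}(Ns)$ moves $v$ by at most $62\delta$ for every $s\in\mathbb Z$. The same holds for all $i\ne j$ by symmetry. Now apply (F2). ∎

**Proposition 3.4.** *Theorem D holds for $n=3$ and $T=\{e_{12}(m),e_{23}(m),e_{31}(m)\}$, with constant $13C^5$, where $C$ is from Lemma 3.2. Every prime divisor of the resulting $N$ divides $Cm$.*

*Proof.* **Step 1: iteration.** Let $\tau_j=\{12,23,31\}$ for even $j$ and $\tau_j=\{13,21,32\}$ for odd $j$. Any two root subgroups indexed by $\tau_j$ generate a Heisenberg group. The three commutator subgroups are the root subgroups indexed by $\tau_{j+1}$. Put
$$M_j=C^{-2}(C^2m)^{2^j},\qquad L_j=C^{4+2^j},\qquad\varepsilon_j=2^{-j}C^5\delta_T(v).$$
Thus $M_{j+1}=(CM_j)^2$ and $L_{j+1}=(L_j/C^2)^2$. We construct vectors $v_j$, with $v_0=v$ and $\|v_{j+1}-v_j\|\le3\varepsilon_j$, such that
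$$\|e_\alpha(M_js)v_j-v_j\|\le\varepsilon_j\qquad(\alpha\in\tau_j,\ |s|\le L_j).\tag{3.5}$$

For $j=0$ this is the triangle inequality. Given $v_j$, Lemma 3.2 with $L=L_j$ supplies $v_{j+1}$. This vector is moved by at most $\varepsilon_j/16$ by each $e_\alpha(CM_js)$ with $\alpha\in\tau_j$ and $|s|\le L_j/C^2$. Each matrix occurring in (3.5) at stage $j+1$ is a product of two commutators of these, as in (3.3). This proves (3.5) and shows that all its matrices lie in $\langle T\rangle$. Also $\|v_j-v\|\le6\varepsilon_0$.

Choose an integer $r$ with $C^r\ge C^2m$. Then $M_j\le L_j^r$ for **all** $j$.

**Step 2: long progressions.** Fix an even $j\ge2$ and write $M=M_j$, $L=L_j$. Call the matrices in (3.5) *letters*. We claim that if $a\ne b$, $k\ge1$ and $k\equiv b-a\pmod3$, then
$$e_{ab}(M^ks),\qquad|s|\le L^k,$$
is a word in the letters whose length is bounded in terms of $k$ alone.

This is clear for $k=1$. For larger $k$, let $c$ be the third index. Write $k=k_1+k_2$ with positive $k_1\equiv c-a$ and $k_2\equiv b-c\pmod 3$. Write $s=L^{k_1}s_1+s_2$ with $|s_1|\le L^{k_2}$ and $|s_2|\le L^{k_1}$. Then
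$$e_{ab}(M^ks)=[e_{ac}(M^{k_1}L^{k_1}),e_{cb}(M^{k_2}s_1)]\,[e_{ac}(M^{k_1}s_2),e_{cb}(M^{k_2})],$$
and the claim follows by induction.

Put $N_j=M^{3r+2}$. Given $a\ne b$, choose $k\in\{3r+1,3r+2\}$ congruent to $b-a$. For $|s|\le4N_j$, expansion in base $M^3$ gives
$$N_js=\sum_{l=0}^{r+1}s_lM^{k+3l},\qquad|s_l|<M^3\le L^{3r}\le L^{k+3l}.$$
So $e_{ab}(N_js)$ is a word in the letters of length at most some $w(r)$, **independently of $j$**. By Lemma 3.3,
$$\delta_{EL_3(N_j)}(v_j)\le62\upsilon\,w(r)\,2^{-j}\varepsilon_0.$$

Choose $j$, depending only on $m$, so that $62\upsilon\,w(r)2^{-j}\le1$. Then $\delta_{EL_3(N_j)}(v)\le13\varepsilon_0$. By (F1) we may take $N=N_j^2$. ∎

**Corollary 3.5.** *The Cayley graphs of $SL_3(\mathbb F_p)$ with respect to $\{e_{12}(a),e_{23}(a),e_{31}(a)\}$ form an expander family as $p$ ranges over all primes and $a$ over $\mathbb F_p^\times$.*

*Proof.* Lift $a$ to a positive integer $m$. If $p\nmid C$, then $p\nmid N$, so $\Gamma_3(N)$ maps onto $SL_3(\mathbb F_p)$. The finitely many remaining graphs are connected. ∎

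## 4. Proofs of Theorems C and D

In this section and the next, "bounded" means bounded by an absolute constant.

Write $n=3d+\rho$ with $\rho\in\{0,1,2\}$, and identify $\mathbb Z^n=(\mathbb Z^3\otimes\mathbb Z^d)\oplus\mathbb Z^\rho$. Embed $SL_3(\mathbb Z)$ by $\iota(g)=(g\otimes1)\oplus1$. In $M_d(\mathbb Z)$ consider the square-zero matrices
$$a_1=\sum_{i\text{ odd}}E_{i,i+1},\qquad a_2=\sum_{i\text{ even}}E_{i,i+1},\qquad a_3=E_{d1},$$
all taken to be $0$ if $d=1$. Let $b$ be the first basis vector of $\mathbb Z^d$. Let $\mathcal W$ consist of the nonzero groups among the following additive subgroups of $M_n(\mathbb Z)$:

- $\mathfrak{sl}_3(\mathbb Z)\otimes a_i$, for $i=1,2,3$;
- $\{(\xi\otimes b)f^{\mathsf T}:\xi\in\mathbb Z^3\}$ and its transpose, for each standard basis vector $f$ of $\mathbb Z^\rho$.

Then $|\mathcal W|\le7$. Each $W\in\mathcal W$ satisfies $W\cdot W=0$, so $1+qW$ is an abelian subgroup of $\Gamma_n(q)$. Conjugation through $\iota$ makes $W$ an $SL_3(\mathbb Z)$-module, isomorphic to $\mathfrak{sl}_3(\mathbb Z)$, to $\mathbb Z^3$, or to the dual of $\mathbb Z^3$.

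In each of these three modules fix $y,y'$ such that
$$e_{12}(s)\cdot y-y=sy'\qquad(s\in\mathbb Z),\tag{4.1}$$
together with a $\mathbb Z$-basis contained in the orbit of $y'$. For $\mathbb Z^3$ and its dual, use standard basis vectors up to sign. For $\mathfrak{sl}_3(\mathbb Z)$, take $y=E_{23}$ and $y'=E_{13}$. Its basis $Y_1,\dots,Y_8$ consists of the six $E_{ij}$ and the matrices $(\xi_i+\xi_{i+1})(\xi_i-\xi_{i+1})^{\mathsf T}$, $i=1,2$, where the $\xi_i$ are the standard basis vectors.

For $m\mid q$ define
$$G_q=\langle\iota(SL_3(\mathbb Z)),\ 1+qW:W\in\mathcal W\rangle,\qquad\Lambda(m,q)=G_q\cap\Gamma_n(m),$$
$$\Sigma(m,q)=\iota(\Gamma_3(m))\cup\bigcup_{W\in\mathcal W}(1+qW).$$

**Lemma 4.1.** *The group $\Lambda(m,q)$ has finite index in $SL_n(\mathbb Z)$, and $\kappa(\Lambda(m,q),\Sigma(m,q))$ is at least a positive absolute constant.*

*Proof.* First let $m=1$. Let $R\subset M_d(\mathbb Z)$ be the unital ring generated by $qa_1,qa_2,qa_3$ and, if $\rho>0$, by $q^2bb^{\mathsf T}$. It has finite index in $M_d(\mathbb Z)$, because $(a_1+a_2)^ia_3(a_1+a_2)^j=E_{d-i,1+j}$ when $d\ge2$.

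A block elementary matrix whose entry is $1$ or one of these generators either lies in $\Sigma(1,q)$ or is a commutator of two of its elements. Hence $EL_3(R)\le G_q$. Property (T) of $EL_3(\mathbb Z\langle x_1,\dots,x_4\rangle)$ gives
$$\delta_{EL_3(R)}(v)=O(\delta_{\Sigma(1,q)}(v)).\tag{4.2}$$

Put $\mathcal C=\sum_fR\,qbf^{\mathsf T}$ and $\mathcal D=\sum_fqfb^{\mathsf T}R$. These are groups of $d\times\rho$ and $\rho\times d$ matrices. With respect to blocks of sizes $d,d,d+\rho$, let $X_{ij}$ be the group of block elementary matrices whose $(i,j)$ block lies in
$$R\quad(ij=12,21),\qquad\begin{pmatrix}R&\mathcal C\end{pmatrix}\quad(ij=13,23),\qquad\begin{pmatrix}R\\ \mathcal D\end{pmatrix}\quad(ij=31,32).$$
Since $1\in R$, $R\mathcal C=\mathcal C$, $\mathcal DR=\mathcal D$ and $\mathcal C\mathcal D\subset R$, these groups satisfy the relations in (F3).

Each element of $X_{ij}$ is the product of an element of $EL_3(R)$ and at most two commutators of an element of $EL_3(R)$ with an element of some $1+qW$. Conversely, the group generated by the $X_{ij}$ contains $\iota(SL_3(\mathbb Z))$ and each $1+qy'$, hence each $1+qW$. So the $X_{ij}$ generate $G_q$, and (F3) and (4.2) give the bound on $\kappa(G_q,\Sigma(1,q))$.

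The group $G_q$ contains a positive power of every elementary matrix outside the diagonal blocks. By taking commutators, it contains a positive power of every elementary matrix. It therefore has finite index by (F1).

For general $m\mid q$, the groups $1+qW$ lie in the normal subgroup $\Lambda(m,q)$ of $G_q$. We can thus choose a transversal inside $\iota(SL_3(\mathbb Z))$. This transversal normalizes each $1+qW$, so the set $S'$ that (P2) associates with $\Sigma(1,q)$ lies in $\Sigma(m,q)$. ∎

**Proof of Theorem D.** Let $T$ consist of $\iota(e_{12}(m))$, $\iota(e_{23}(m))$, $\iota(e_{31}(m))$, and the element $1+my$ for each $W\in\mathcal W$. By Proposition 3.4 there is $N_1$ such that $H=\iota(\Gamma_3(N_1))$ lies in $\langle T\rangle$ and $\delta_H(v)=O(\delta_T(v))$.

Each $W\otimes\mathbb Q$ is irreducible under the Zariski dense group $\Gamma_3(N_1)$. So it has a basis of at most eight vectors $g_l\cdot y'$ with $g_l\in\Gamma_3(N_1)$. By (4.1), for all $s\in\mathbb Z$,
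$$1+mN_1s\,(g_l\cdot y')=\iota(g_l)\,[\iota(e_{12}(N_1s)),1+my]\,\iota(g_l)^{-1}.$$
Hence, for a sufficiently divisible multiple $q$ of $N_1$, every element of every $1+qW$ is a word of bounded length in $H\cup T^{\pm1}$.

By Lemma 4.1, $\Lambda(N_1,q)\le\langle T\rangle$ and $\delta_{\Lambda(N_1,q)}(v)=O(\delta_T(v))$. Finally, $\Lambda(N_1,q)$ contains some $\Gamma_n(N)$ by (F1). ∎

**Proof of Theorem C.** Choose $m$ with $\Gamma_n(m)\le\Gamma$, take $T$ and $N$ from Theorem D, and put $F=\Gamma/\Gamma_n(N)$. Let $S\subset\Gamma$ be a lift of a set $\bar S\subset F$ of at most $k$ elements.

Let $v$ be a vector in a representation of $\Gamma$ without invariant vectors. Let $w$ be its projection to the space of $\Gamma_n(N)$-invariant vectors. This projection commutes with $\Gamma$, so $\delta_S(w)\le\delta_S(v)$. Therefore
$$\|v\|\le\|v-w\|+\|w\|\le\big(C_0+\kappa(F,\bar S)^{-1}\big)\,\delta_{S\cup T}(v).$$
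Optimizing over $\bar S$ proves the theorem. ∎

## 5. Proof of Theorem A

Replacing $m$ by $3m$, we may assume $m\ge3$.

**The estimate for $\Lambda(m,q)$.** Let $S_0$ consist of the eight matrices $\iota(1+mY_l)$ and the matrices $1+qw$, where $w$ runs through the chosen bases of all $W\in\mathcal W$. Then $|S_0|\le44$. Put $B=\lceil m^{1/t}\rceil$ and
$$S=\{s^{B^i}:s\in S_0,\ 0\le i<t\}.$$
By expansion in base $B$, each $s^j$ with $s\in S_0$ and $|j|\le4m$ moves a vector $v$ by at most $\delta=4tB\,\delta_S(v)$.

Every element of $\Gamma_3(m)$ is congruent modulo $m^2$ to some $\prod_l(1+mY_l)^{j_l}$ with $0\le j_l<m$. By Lemma 3.3 and (F1), $\delta_{\iota(\Gamma_3(m))}(v)=O(\delta)$.

For a basis vector $w=g\cdot y'$ of $W$, for $0\le j<m$ and for $s\in\mathbb Z$,
$$1+q(j+ms)w=(1+qw)^j\,[\iota(ge_{12}(ms)g^{-1}),\ 1+q(g\cdot y)].$$
Here $1+q(g\cdot y)$ is a word of bounded length in $S_0^{\pm1}$. Thus $\delta_{\Sigma(m,q)}(v)=O(\delta)$. By Lemma 4.1 there is an absolute $c'>0$ with
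$$\kappa_{44t}(\Lambda(m,q))\ge\frac{c'}{t\,m^{1/t}}.\tag{5.1}$$

**A chain for $n\ge4$.** Put $\Lambda_i=\Lambda(m,m^i)$. This chain is descending. Modulo $m^i$, the group $\Lambda_i$ lies in the image of $H=\iota(SL_3(\mathbb Z))$, so $\bigcap\Lambda_i\subset H$.

**A chain for $n=3$.** Here (5.1) is an estimate for $\Gamma_3(m)$ itself. Choose a prime $\ell\nmid m$, let $q=\ell^i$, and put
$$K_i=\{g\in SL_3(\mathbb Z_\ell):g_{13},g_{23},g_{31},g_{32}\equiv0\ (\mathrm{mod}\ q),\ \ g_{33}\equiv1\ (\mathrm{mod}\ q^2)\}.$$
Let $U=e_{13}(q\mathbb Z_\ell)e_{23}(q\mathbb Z_\ell)$, and let $U^-$ be its transpose. Right multiplication by suitable elements of $U^-$, $U$, $U^-$ turns the last row of $g\in K_i$ successively into $(q,0,g_{33})$, $(q,0,1)$, $(0,0,1)$. Hence
$$K_i=U\cdot SL_2(\mathbb Z_\ell)\cdot U^-UU^-.$$

Every element of $U$ or $U^-$ is a product of two commutators, each of an element of $SL_2(\mathbb Z_\ell)$ with one of $e_{13}(q),e_{23}(q),e_{31}(q),e_{32}(q)$. By (F4) and (P1), $\kappa_6(K_i)$ is at least a positive absolute constant.

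Put $\Lambda_i=\Gamma_3(m)\cap K_i$. By strong approximation, its closure in $SL_3(\widehat{\mathbb Z})$ is the product of $K_i$ and the closure of $\Gamma_3(m)$ in $\prod_{p\ne\ell}SL_3(\mathbb Z_p)$. So (5.1), (P1) and Theorem C give the required estimate for $\Lambda_i$. In this case $\bigcap\Lambda_i\subset H=SL_2(\mathbb Z)\oplus1$.

**Making the intersection trivial.** In both cases $H$ is not Zariski dense and contains no scalar other than $1$. Enumerate the nonidentity elements of $SL_n(\mathbb Z)$ as $\gamma_1,\gamma_2,\dots$, and put $\Delta_1=\Lambda_1$.

Suppose $\Delta_j=g\Lambda_ig^{-1}$ has been chosen. There is $h\in\Lambda_i$ with $(gh)^{-1}\gamma_j(gh)\notin H$. Otherwise, since $\Lambda_i$ is Zariski dense, the whole $SL_n(\mathbb C)$-conjugacy class of $\gamma_j$ would lie in a proper algebraic subgroup. Then $\gamma_j$ would be a scalar in $H$, which is impossible.

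Choose $i'>i$ with $(gh)^{-1}\gamma_j(gh)\notin\Lambda_{i'}$, and put $\Delta_{j+1}=(gh)\Lambda_{i'}(gh)^{-1}$. Then $\Delta_{j+1}\le\Delta_j$ and $\gamma_j\notin\Delta_{j+1}$. Conjugation preserves Kazhdan constants, so Theorem A follows. ∎

## 6. Compact $p$-adic groups

Theorem C reduces Theorem B to a statement about profinite groups. We treat large primes uniformly, and then each small prime separately. In this section, generation and perfectness are meant topologically.

### 6.1 Large primes

We quote the following results.

**(G1)** [LP, Theorem 0.2] There is $J=J(n)$ such that every subgroup $G\le GL_n(\mathbb F_p)$ has normal subgroups $G_3\le G_2\le G_1$ with the following properties: $[G:G_1]\le J$; $G_1/G_2$ is a direct product of simple groups of Lie type in characteristic $p$; $G_2/G_3$ is abelian of order prime to $p$; and $G_3$ is a $p$-group.

**(G2)** [GPSS] A finite simple group $G$ of Lie type is a product of at most $c\log|G|/\log|S|$ conjugates of any subset $S$ with $|S|\ge2$. Here $c$ depends only on the rank.

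**(G3)** [G] A subgroup of $GL_d(\mathbb F_p)$ with no nontrivial normal $p$-subgroup is completely reducible if $d\le p-2$.

**(G4)** [Hu, III.10] A finite $p$-group $G$ with $[G:G^p]<p^p$ is regular. In a regular $p$-group, the solutions of $x^p=1$ form a subgroup, and $[x^p,y]=1$ if and only if $[x,y]^p=1$.

**(G5)** [DDMS, 2.13 and 3.7] A finite $p$-group of rank at most $r$ has a powerful subgroup of index $p^{O_r(1)}$. A powerful pro-$p$ group generated by $g_1,\dots,g_r$ is the product of the procyclic groups generated by the $g_i$.

**(G6)** [La, Ser] A compact $p$-adic analytic group of dimension $d$ without elements of order $p$ is a Poincaré duality group of dimension $d$ at $p$.

Here the rank of a group is the supremum of the minimal numbers of generators of its closed subgroups. For odd $p$, a pro-$p$ group $G$ is powerful if $G/\overline{G^p}$ is abelian.

**Lemma 6.1.** *If $p\ge5$ and $M$ is a continuous $\mathbb F_p[SL_2(\mathbb Z_p)]$-module of dimension at most $p-3$, then $H^2(SL_2(\mathbb Z_p),M)=0$.*

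*Proof.* Consider a continuous representation of dimension at most $p-2$ over $\mathbb F_p$. The image of $e_{12}(1)$ is unipotent, so $e_{12}(p)$ acts trivially. The closed normal subgroup generated by $e_{12}(p)$ is the kernel of reduction modulo $p$, because the Frattini quotient $\mathfrak{sl}_2(\mathbb F_p)$ of that kernel is irreducible. So the representation factors through $SL_2(\mathbb F_p)$ and is completely reducible by (G3).

It follows that $H^1(SL_2(\mathbb Z_p),M^*)=0$. By (G6) this group is dual to $H^2(SL_2(\mathbb Z_p),M)$; the orientation character is trivial because $SL_2(\mathbb Z_p)$ is perfect. ∎

**Proposition 6.2.** *Let $p$ be sufficiently large in terms of $n$. Let $K\le GL_n(\mathbb Z_p)$ be closed, perfect, and generated by pro-$p$ subgroups. Then $K$ is a product of $O_n(1)$ continuous homomorphic images of $SL_2(\mathbb Z_p)$.*

*Proof.* Call such an image a *block*. Call a subset of $K$, or of a quotient of $K$, *short* if it lies in the image of a product of $O_n(1)$ blocks. Shortness is preserved by inversion, by conjugation, and by products and unions of $O_n(1)$ sets.

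Let $\mathcal U$ be the set of images of $e_{12}(1)$ under continuous homomorphisms $SL_2(\mathbb Z_p)\to K$. It is invariant under conjugation and generates the same subgroup as the blocks.

Pro-$p$ subgroups of $GL_n(\mathbb Z_p)$ have rank at most $r=2n^2$. Indeed, the first congruence subgroup has rank $n^2$, and $|GL_n(\mathbb F_p)|\le p^{n^2}$. By (G5), a finite $p$-group $G$ occurring as a continuous section of $K$ satisfies
$$[G:G^p]\le p^{O_n(1)}.\tag{6.1}$$
By (G4), every such section is regular when $p$ is large.

**Step 1: the quotient by the pro-$p$ radical.** Let $P$ be the kernel of the action of $K$ on the composition factors of $\mathbb F_p^n$. It is an open pro-$p$ subgroup. The group $\bar K=K/P$ embeds in $GL_n(\mathbb F_p)$ and has no nontrivial normal $p$-subgroup.

Apply (G1) to $\bar K$. We have $G_3=1$. Also $G_1=\bar K$, since $\bar K$ is generated by $p$-elements and $p>J$. The group $G_2$ is central, because an element of $p$-power order cannot permute its at most $n$ weight spaces nontrivially.

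Being perfect, $\bar K$ is therefore a central quotient of a product of universal covers of simple groups of Lie type in characteristic $p$. There are $O_n(1)$ factors, each of rank $O_n(1)$, because $|\bar K|\le p^{n^2}$. For $p\ge5$ these covers are the finite groups of simply connected type [St]. Consequently:

- the centre and the Schur multiplier of $\bar K$ have order $O_n(1)$, hence prime to $p$;
- no quotient of $\bar K$ has a nontrivial normal $p$-subgroup;
- each factor contains a noncentral image of $SL_2(\mathbb F_p)$.

Every continuous homomorphism $SL_2(\mathbb Z_p)\to\bar K$ lifts to $K$. Indeed, the factors of the Frattini series of $P$ have dimension at most $r$, so Lemma 6.1 removes the obstruction at each stage, and we pass to the inverse limit. By (G2), $\bar K/G_2$ is short.

The blocks generate a closed normal subgroup of $K$. It maps onto $\bar K/G_2$, hence onto the perfect group $\bar K$. The quotient of $K$ by this subgroup is perfect and pro-$p$, so it is trivial. Thus the blocks generate $K$, and so does $\mathcal U$. Schreier's lemma now gives the following.

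$(*)$ *If $V$ is normal in a finite quotient $G$ of $K$ and $G/V$ is short, then $V$ is generated by elements each of which is short.*

Since $|G_2|=O_n(1)$, it follows that $\bar K$ is short.

**Step 2: $K/\Phi(P)$ is short.** By (G3), the $\bar K$-module $P/\Phi(P)$ is completely reducible. It has no trivial summand, since such a summand would give a perfect central extension of $\bar K$ by $\mathbb Z/p$.

We add its at most $r$ simple summands one at a time. So let $V$ be such a summand, normal in a quotient $G$ of $K$, with $G/V$ short. By $(*)$ there is a short element $v\ne0$ of $V$. Since $V^G=0$, some $u\in\mathcal U$ moves $v$.

The element $u$ acts unipotently on $V$. Let $j$ be maximal with $w=(u-1)^jv\ne0$, so that $1\le j<r$. The iterated commutator $v'=(u-1)^{j-1}v$ is short, and
$$u^tv'-v'=tw\qquad(t\in\mathbb Z).$$
All powers of $u$ lie in one block, so the line $\mathbb F_pw$ is short. The module $V$ is a sum of at most $r$ conjugates of this line. Hence $V$ and $G$ are short.

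**Step 3: a short normal subgroup.** Let $N$ be the closed subgroup generated by $\{u^p:u\in\mathcal U\}$. It is normal in $K$, and it lies in $P$ because $u^p\equiv1\pmod p$.

Work in any finite quotient of $K/\overline{N^p}$. For $u\in\mathcal U$ and $g\in N$ we have $[u,g]^p=1$. The image of $\langle u,P\rangle$ is a regular $p$-group, so $[u^p,g]=1$. Thus $N$ is powerful.

By the rank bound, $N$ is generated by at most $r$ of the elements $u^p$. By (G5), $N$ is short.

**Step 4: $P/N$ is short.** Since $P/\Phi(P)$ has no trivial quotient module, $P=\overline{[P,K]}$. Hence $P$ is generated by the commutators $[u,g]$ with $u\in\mathcal U$ and $g\in P$.

In any finite quotient of $K/N$ we have $u^p=1$, so $[u,g]^p=1$ by regularity. By (G4), $Q=P/N$ has exponent $p$. By (6.1) it has order $p^{O_n(1)}$, and so nilpotency class $O_n(1)$.

By Step 2 there is a short set $Y\subset Q$ mapping onto $Q/[Q,Q]$. The $i$th lower central factor of $Q$ is spanned by at most $r$ commutators $[y_1,\dots,y_i]$ with entries in $Y$. By multilinearity, every multiple of such a commutator in that factor is again represented by a commutator with entries in $Y$. The set of all these commutators is short. Multiplying over the lower central factors shows that $Q$ is short.

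Thus $K/P$, $P/N$ and $N$ are all short, and so is $K$. ∎

### 6.2 A fixed prime

The following stability lemma is classical over $\mathbb R$ and $\mathbb C$ [PR]. We include a proof over $\mathbb Q_p$.

**Lemma 6.3.** *Let $b_i\to b$ be Lie brackets on a finite-dimensional $\mathbb Q_p$-space $V$. Let $\mathfrak s$ be a semisimple subalgebra of $(V,b)$. For large $i$ there are homomorphisms $\varphi_i:\mathfrak s\to(V,b_i)$ converging to the inclusion.*

*Proof.* For a linear map $\varphi:\mathfrak s\to V$, put $F_i(\varphi)(x,y)=b_i(\varphi x,\varphi y)-\varphi[x,y]$. At the limit bracket and the inclusion, the derivative in $\varphi$ is the differential $d:C^1(\mathfrak s,V)\to C^2(\mathfrak s,V)$. By Whitehead's lemma its image is the space $Z^2$ of cocycles.

Choose a complement $E$ to $Z^2$. The implicit function theorem gives maps $\varphi_i$, converging to the inclusion, with $F_i(\varphi_i)\in E$. The Jacobi identities show that $F_i(\varphi_i)$ is killed by the operator
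$$(d_i\omega)(x,y,z)=\sum_{\rm cyclic}\big(b_i(\varphi_ix,\omega(y,z))-\omega([x,y],z)\big).$$
These operators converge to the differential on $C^2$, which is injective on $E$. Hence $F_i(\varphi_i)=0$ for large $i$. ∎

Recall that uniform pro-$p$ groups correspond, through the Campbell–Hausdorff formula, to *powerful* Lie lattices, meaning those with $[\mathfrak k,\mathfrak k]\subset2p\,\mathfrak k$ [DDMS, Theorem 9.10].

**Lemma 6.4.** *A uniform pro-$p$ group $S$ with semisimple Lie algebra $\mathfrak s$ has a finite subset with positive Kazhdan constant.*

*Proof.* Let $F$ be the field of algebraic numbers in $\mathbb Q_p$. It is an elementary subfield of $\mathbb Q_p$ [PrR], so the $F$-points of any $F$-variety are dense in its $\mathbb Q_p$-points. Apply this to the variety of Lie brackets and use Lemma 6.3. We find that $\mathfrak s$ has a basis with structure constants in $F$.

The adjoint representation embeds $S$ as an open subgroup of $\operatorname{Aut}(\mathfrak s)^\circ(\mathbb Q_p)$. The Frattini subgroup of $S$ is open. By density, $S$ is therefore generated by finitely many matrices with entries in a number field. The group they generate has semisimple Zariski closure. By Salehi Golsefidy's theorem [SG, Theorem 1], such a group acts on its compact $p$-adic closure with spectral gap. ∎

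**Proposition 6.5.** *Fix $p$ and $D$. A family of $D$-dimensional uniform pro-$p$ groups with abelianizations of bounded order is uniformly Kazhdan.*

*Proof.* It suffices to show that every sequence $K_i$ in the family has a uniformly Kazhdan subsequence. Identify the Lie lattice $\mathfrak k_i$ of $K_i$ with $(\mathbb Z_p^D,b_i)$. Pass to a subsequence so that $b_i\to b$. The limit lattice is again powerful.

The usual bounds on the Campbell–Hausdorff coefficients show that the group product of $x$ and $y$ lies in $x+y+\frac12[\mathfrak k_i,\mathfrak k_i]$. So $x\mapsto2x$ defines a homomorphism $K_i\to\mathfrak k_i/[\mathfrak k_i,\mathfrak k_i]$. Hence there is $e$ with $p^e\mathfrak k_i\subset[\mathfrak k_i,\mathfrak k_i]$ for all $i$. It follows that $\mathfrak g=(\mathbb Q_p^D,b)$ is perfect.

Let $\mathfrak s$ be a Levi subalgebra of $\mathfrak g$, and let $S$ be the uniform group of the lattice $\mathfrak s_0=2p(\mathfrak s\cap\mathbb Z_p^D)$. For large $i$, the maps $\varphi_i$ of Lemma 6.3 send $\mathfrak s_0$ into $\mathbb Z_p^D$. They therefore define homomorphisms $S\to K_i$.

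The span of the subspaces $\exp(\operatorname{ad}_bg)\mathfrak s$, for $g\in\mathbb Z_p^D$, is an ideal containing $\mathfrak s$. The quotient by this ideal is solvable and perfect, so it is zero. Choose $g_j\in\mathbb Z_p^D$ and $x_j\in\mathfrak s_0$, for $1\le j\le D$, such that the vectors $\exp(\operatorname{ad}_bg_j)x_j$ form a basis of $\mathfrak g$. Let $\Lambda$ be their $\mathbb Z_p$-span, and choose $a$ with $p^a\mathbb Z_p^D\subset\Lambda$.

For large $i$, the nearby vectors $y_{ij}=\exp(\operatorname{ad}_{b_i}g_j)\varphi_i(x_j)$ also form a basis of $\Lambda$. Moreover,
$$b_i(p^a\Lambda,p^a\Lambda)\subset2p\cdot p^{2a}\mathbb Z_p^D\subset2p\cdot p^a\Lambda.$$
So $p^a\Lambda$ is a uniform subgroup of $K_i$ of index at most $p^{2aD}$, generated by the elements $p^ay_{ij}$. By (G5), it lies in a product of $D$ conjugates of the image of $S$. Now apply Lemma 6.4 and (P1), adjoining coset representatives. ∎

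## 7. Proof of Theorem B

**Necessity.** Suppose $\kappa_k(\Gamma)\ge\varepsilon>0$. Then $\Gamma$ is $k$-generated. By (P2), a subgroup of index $j$ has $\kappa_{jk}\ge\varepsilon$. By the Lubotzky–Weiss bound, its abelianization has order at most $(1+2\pi/\varepsilon)^{jk}$.

**Sufficiency.** Here "bounded" means bounded in terms of $n$ and $\mathcal F$. For $\Gamma\in\mathcal F$, let $K$ be its closure in $SL_n(\widehat{\mathbb Z})$, which is open. By Theorem C it suffices to show that the groups $K$ are uniformly Kazhdan.

These groups satisfy conditions 1 and 2, and so do their open subgroups of bounded index. By (P1) we may pass to such subgroups. Write $K_p$ for the projection of $K$ to $SL_n(\mathbb Z_p)$, and $K_p^+$ for the subgroup of $K_p$ generated by its pro-$p$ subgroups.

*Step 1: the local factors.* By (G1), $K_p/K_p^+$ has an abelian subgroup of index at most $J$, namely the common image of $G_1$ and $G_2$.

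Let $K'$ be the closed commutator subgroup of the intersection of all open subgroups of $K$ of index at most $J$. Condition 1 bounds the index of this intersection, and condition 2 then bounds $[K:K']$.

We have $K'_p\le K_p^+$ for all $p$. If $p>[K:K']$, then $K'_p$ is normal of index prime to $p$ in $K_p$, so $K'_p=K_p^+$. Its abelianization is then a $p$-group of bounded order, which is trivial for large $p$.

Replace $K$ by $K'$. There is now a bounded $p_0\ge\max(J,7)$ such that Proposition 6.2 applies to $K_p$ for all $p>p_0$.

*Step 2: independence of the primes.* Let $\ell>p_0$. We claim that $K$ contains the factor $K_\ell$. If not, Goursat's lemma gives a finite simple group $S$ that is a quotient both of $K_\ell$ and of the projection of $K$ to $\prod_{p\ne\ell}SL_n(\mathbb Z_p)$.

The group $S$ is nonabelian, and its order is divisible by $\ell>J$. It is a composition factor of a subgroup of $GL_n(\mathbb F_\ell)$, and also of a subgroup of $GL_n(\mathbb F_p)$ for some $p\ne\ell$. By (G1), $S$ is of Lie type in both characteristics. This is impossible for $\ell>7$, which proves the claim. Hence
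$$K=K_0\times\prod_{p>p_0}K_p,\qquad K_0\le\prod_{p\le p_0}SL_n(\mathbb Z_p).$$

*Step 3: large primes.* Apply Proposition 6.2 in each coordinate. The number of factors there is bounded independently of $p$, so $\prod_{p>p_0}K_p$ is a product of $O_n(1)$ continuous images of $SL_2(\widehat{\mathbb Z})$. These groups are uniformly Kazhdan by (F4) and (P1).

*Step 4: small primes.* Intersecting $K_0$ with the congruence kernels modulo $2p$, for $p\le p_0$, gives a subgroup of bounded index. It is pronilpotent, so it is a direct product of open pro-$p$ subgroups of the groups $SL_n(\mathbb Z_p)$.

Each factor is torsion-free of rank at most $n^2$, so it has a uniform subgroup of bounded index [DDMS, Theorems 3.10 and 4.5]. These uniform groups have dimension $n^2-1$. They are quotients of bounded index subgroups of $K$, so their abelianizations are bounded. By Proposition 6.5 and (P1), the groups $K_0$ are uniformly Kazhdan.

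A final application of (P1) completes the proof. ∎

**Example.** Fix $n$. The groups $\operatorname{Sym}^{n-1}(SL_2(\mathbb Z))\cdot\Gamma_n(q)$ are uniformly Kazhdan as $q$ ranges over all integers whose prime factors are sufficiently large in terms of $n$.

Indeed, for $p\mid q$, Schur's lemma shows that $\mathfrak{sl}_n(\mathbb F_p)$ has no trivial $SL_2(\mathbb F_p)$-quotient. So the $p$-adic closure is perfect, and Proposition 6.2 applies. The product of the remaining factors is a quotient of $SL_n(\widehat{\mathbb Z})$. The claim then follows from (F3), (F4), (P1) and Theorem C.

In contrast, the groups $(SL_2(\mathbb Z)\oplus1)\cdot\Gamma_3(p)$ are not uniformly Kazhdan, because $g\mapsto g_{33}\bmod p^2$ maps them onto a group of order $p$.

## References

- [BLS] H. Bass, M. Lazard, J.-P. Serre, Sous-groupes d'indice fini dans $SL(n,\mathbb Z)$, *Bull. Amer. Math. Soc.* 70 (1964).
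- [Bu] M. Burger, Kazhdan constants for $SL(3,\mathbb Z)$, *J. Reine Angew. Math.* 413 (1991).
- [DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge, 1999.
- [DJ] J. Dymara, T. Januszkiewicz, Cohomology of buildings and their automorphism groups, *Invent. Math.* 150 (2002).
- [EJ] M. Ershov, A. Jaikin-Zapirain, Property (T) for noncommutative universal lattices, *Invent. Math.* 179 (2010).
- [G] R. Guralnick, Small representations are completely reducible, *J. Algebra* 220 (1999).
- [GLY] T. Gelander, A. Lubotzky, J. Yao, Small Kazhdan constants for small generating sets of linear groups, arXiv:2609.36098.
- [GPSS] N. Gill, L. Pyber, I. Short, E. Szabó, On the product decomposition conjecture for finite simple groups, *Groups Geom. Dyn.* 7 (2013).
- [H1] U. Hadad, On Kazhdan constants of finite index subgroups in $SL_n(\mathbb Z)$, arXiv:1007.4463.
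- [H2] U. Hadad, Uniform Kazhdan constant for some families of linear groups, arXiv:math/0612390.
- [Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.
- [K] M. Kassabov, Universal lattices and unbounded rank expanders, *Invent. Math.* 170 (2007).
- [KLN] M. Kassabov, A. Lubotzky, N. Nikolov, Finite simple groups as expanders, *Proc. Natl. Acad. Sci. USA* 103 (2006).
- [La] M. Lazard, Groupes analytiques $p$-adiques, *Publ. Math. IHÉS* 26 (1965).
- [LP] M. Larsen, R. Pink, Finite subgroups of algebraic groups, *J. Amer. Math. Soc.* 24 (2011).
- [LW] A. Lubotzky, B. Weiss, Groups and expanders, in *Expanding graphs*, DIMACS Ser. 10, 1993.
- [LY] A. Lubotzky, J. Yao, Non uniform Kazhdan constant for linear groups, arXiv:2608.03561.
- [Me] J. Mennicke, Finite factor groups of the unimodular group, *Ann. of Math.* 81 (1965).
- [O] N. Ozawa, A substitute for Kazhdan's property (T) for universal non-lattices, arXiv:2207.05272.
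- [PR] S. Page, R. Richardson, Stable subalgebras of Lie algebras and associative algebras, *Trans. Amer. Math. Soc.* 127 (1967).
- [PrR] A. Prestel, P. Roquette, *Formally $p$-adic fields*, Lecture Notes in Math. 1050, 1984.
- [Se] A. Selberg, On the estimation of Fourier coefficients of modular forms, *Proc. Sympos. Pure Math.* 8 (1965).
- [Ser] J.-P. Serre, Sur la dimension cohomologique des groupes profinis, *Topology* 3 (1965).
- [SG] A. Salehi Golsefidy, Super-approximation, I: $\mathfrak p$-adic semisimple case, arXiv:1602.00403.
- [Sh] Y. Shalom, Bounded generation and Kazhdan's property (T), *Publ. Math. IHÉS* 90 (1999).
- [St] R. Steinberg, Generators, relations and coverings of algebraic groups, II, *J. Algebra* 71 (1981).
- [T] J. Tits, Systèmes générateurs de groupes de congruence, *C. R. Acad. Sci. Paris* 283 (1976).
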